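\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Ex}{\mathbb{E}}

\title{Approximation Schemes for Aligning $m$ Sequences in $n^{m-1+o(1)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of aligning a fixed number $m$ of sequences of length at most $n$. Dynamic programming finds an optimal alignment in $O(n^m)$ time. For $m\ge3$, no approximation scheme with a smaller exponent was known for the alignment distance (the complement of the longest common subsequence), the sum-of-pairs cost, or the median edit distance. We give randomized schemes that lower the exponent by one.
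\begin{itemize}
\item For every $m\ge 3$ and each of these objectives, we find an alignment of cost at most $1+o(1)$ times the optimum in time $n^{m-1+o(1)}$. This holds for all inputs and in every distance regime. In particular, three sequences can be aligned almost optimally in almost quadratic time.
\item For an arbitrary bounded scoring of columns, we find an alignment with additive error $o(n)$ in the same time. As a consequence, if the longest common subsequence has length $\lambda n$, we find one of length $(\lambda^2-\epsilon)n$ in time $n^{\lfloor m/2\rfloor+o(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}
Given $m$ sequences of length at most $n$, we want to write them one below the other, with gaps, so that the columns agree as much as possible. This is \emph{multiple sequence alignment}, a basic task in computational biology. Different ways of scoring a column lead to the longest common subsequence (LCS) and its complement the alignment distance, to the sum-of-pairs cost, and to the median edit distance. For fixed $m$, dynamic programming solves all of these in $O(n^m)$ time. An exact LCS algorithm with a smaller exponent would speed up satisfiability for CNF formulas \cite{ABW15} and even for branching programs \cite{AHVW16}. The median has a similar lower bound \cite{HBGT20}. The question is therefore how much approximation helps.

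For $m=2$ this is now well understood. Constant-factor approximations of edit distance were obtained in subquadratic time \cite{CDGKS18} and then in near-linear time \cite{AN20}. Mao and Rubinstein \cite{MR26} gave a $(1+\epsilon)$-approximation in time $n^2/2^{\log^{\Omega(1)}n}$, and a recent preprint \cite{Ope26} gives one in time $n^{1+o(1)}$.

For $m\ge3$, the known faster algorithms align smaller groups of strings and merge the results, which loses a constant factor \cite{Gus93,BLP97}. Das and Saha \cite{DS21} studied this trade-off for LCS and alignment distance. If the LCS has length $\lambda n$, they find a common subsequence of length $\lambda^2n/(2+\epsilon)$ in time $\tilde O(n^{\lfloor m/2\rfloor+1})$. If the alignment distance is $\theta n$, they approximate it within $2-\frac{3\theta}{16}+\epsilon$ in time $\tilde O(n^{\lfloor m/2\rfloor+2})$. To stay bounded away from $2$ for small $\theta$, they assume that one string is pseudorandom. Ganesh, Kociumaka, Lincoln and Saha \cite{GKLS22} gave a faster approximation scheme for the median of compressible strings, and pointed out that no scheme with running time $n^{m-\Omega(1)}$ is known for general strings. To our knowledge, none was known for any of these objectives and any $m\ge 3$.

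\paragraph*{Contributions}
An \emph{alignment} inserts gaps into the strings so that they have equal length and no column consists only of gaps. A \emph{score} $\gamma$ assigns to each column an integer of absolute value at most $\kappa$, computable in constant time. The \emph{cost} of an alignment is the sum of the scores of its columns. Throughout, $m$ and $\kappa$ are constants, and a symbol fits in a machine word.

\begin{description}[leftmargin=0pt]
\item[Minimizing Alignment Distance of Multiple Sequences.] Our main result applies to the following class of scores. A column is \emph{unanimous} if it consists of $m$ equal symbols.

\begin{definition}
A score is \emph{distance-like} if (a) it is zero on unanimous columns and positive on all others, and (b) whenever the strings form a chain in the subsequence order, the optimal cost is a function $F(x_1,\dots,x_m)$ of their lengths alone, computable in constant time.
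\end{definition}

The standard objectives are distance-like.
\begin{itemize}
\item \emph{Alignment distance.} A non-unanimous column costs its number of symbols. The optimum is $\sum_r|s_r|-m\mathcal L$, where $\mathcal L$ is the LCS length. For strings of length $n$ this is $m$ times the alignment distance $n-\mathcal L$. Here $F=\sum_r x_r-m\min_r x_r$.
\item \emph{Sum of pairs.} A column costs its number of pairs of unequal entries, gaps included. Here $F=\sum_{r<r'}|x_r-x_{r'}|$.
\item \emph{Median and tree alignment.} Fix a tree whose leaves are the input strings. We assign strings to the inner nodes so as to minimize the total edit distance along the edges; a star gives the median. Equivalently, a column costs the least number of changes along edges needed to explain it \cite{San75}. Here $F$ is the same minimum with integers in place of strings and absolute differences in place of edit distances. Indeed, that minimum is a lower bound, and it is attained using only the leaf lengths, hence by copies of the input strings.
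\end{itemize}

\begin{theorem}\label{thm:main}
Let $m\ge3$ and let $\gamma$ be distance-like. Given $m$ strings of length at most $n$ with optimal cost $k$, a randomized algorithm finds, with high probability, an alignment of cost at most $(1+(\log n)^{-1/7})\,k$ in time $n^{m-1+o(1)}$. An estimate of $k$ with the same accuracy can be computed in time $n^{2+o(1)}+n^{1+o(1)}k^{m-2}$.
\end{theorem}

\item[LCS and Arbitrary Scores.] With additive error, no condition on the score is needed. The next theorem covers LCS and sum-of-pairs alignment under any fixed integer substitution matrix.

\begin{theorem}\label{thm:add}
Let $m\ge2$ and let $\gamma$ be any score, to be minimized or maximized. A randomized algorithm finds, with high probability, an alignment whose cost is within $O(n/(\log n)^{1/7})$ of the optimum in time $n^{m-1+o(1)}$.
\end{theorem}

\begin{corollary}\label{cor:lcs}
Fix $\epsilon>0$ and an integer $1\le c<m$. If $m$ strings of length $n$ have an LCS of length $\lambda n$, then with high probability we can find a common subsequence of length at least $(\lambda^c-\epsilon)n$ in time $n^{\lceil (m-1)/c\rceil+o(1)}$.
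\end{corollary}

For $c=2$ and constant $\lambda$ and $\theta$, this gives ratio $\lambda-\epsilon$ for LCS and $2-\theta+\epsilon$ for alignment distance in time $n^{\lfloor m/2\rfloor+o(1)}$. Both the ratios and the running times improve on \cite{DS21}.
\end{description}

We do not obtain a multiplicative scheme for a very short LCS, and we prove no lower bound. The $o(1)$ terms decay slowly, so the results are asymptotic.

\subsection{Technical Overview}
\paragraph*{Notation.} A \emph{point} is a vector of positions, one in each of the strings $s_1,\dots,s_m$. Points are compared coordinatewise. A \emph{box} $A=(p,q)$, with corners $p\le q$, stands for the substrings $s_r[p_r+1,q_r]$. Its vector of side lengths is $\len A=q-p$, and $D(A)$ is the optimal cost of aligning these substrings. An alignment is a path from $p$ to $q$ with steps in $\{0,1\}^m$. Put $d((p,q),(p',q'))=\|p-p'\|_1+\|q-q'\|_1$. For a nonnegative score, inserting or deleting one symbol changes the optimal cost by at most $\kappa$. Thus, for $p\le z\le q$,
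\begin{equation}\label{eq:D}
D(p,q)\le D(p,z)+D(z,q),\qquad |D(A)-D(A')|\le\kappa\, d(A,A').
\end{equation}
Logarithms are binary, $t_+=\max(t,0)$, and $n$ is sufficiently large.

\subsubsection{Sampling on Every Level}
Cut the dynamic programming grid recursively into $H$ levels with branching factor $b$, where $b^H\approx n$. The cost of a box is a minimum, over all ways to \emph{split} it, of a sum of the costs of $O(b)$ smaller boxes. If each sum could be estimated from $b^{o(1)}$ sampled terms, we would save a factor of about $n$. However, the number of splits is exponential in $b$, so the minimum overfits the sample.

Mao and Rubinstein \cite{MR26} observed that an optimal path is nearly straight on most levels, so that one may evaluate only the straight split. The loss is about $H^{-1/2}$ per level. These losses add up, so only a small fraction of the levels can be sampled in this way.

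We sample on every level, and improve our estimates in $T=o(H)$ \emph{passes}. In pass $j$, a box reads all the pass-$(j-1)$ values below it and samples only their \emph{decrease}. Reading an older pass forfeits the saving on one level, which can happen only $T$ times along a chain of calls. The sample may overlook a few large decreases, but these are read in the next pass. Sampling thus causes a delay instead of an error.

In each pass a box evaluates a short list of splits, chosen by reweighting. The optimal split beats the entire list in only $O(b\log H)$ passes, in expectation. In those passes we fall back on one \emph{default} split. So the loss from straightening is paid in a small fraction of the passes, and its average over the passes is $o(1/H)$ per level.

\subsubsection{A Default Split for Every Distance Regime}
When the distance is small, the cost may be spread unevenly on every level, and the optimal path need not be close to a straight line. We show that on most levels the offsets between the strings still grow in proportion to the \emph{pairwise} distances accumulated so far. Either this condition essentially determines the split, or the strings of the box almost form a chain, in which case their lengths almost determine the cost. Since $m\ge3$, we can afford exact pairwise distances \cite{CGMW21}.

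\paragraph*{Sources of ideas.} Lemma~\ref{lem:mart} is a cost-weighted form of the tree deviation bound of \cite{MR26}. Sampling the nodes of a tree at rates that depend on their cost scale goes back to Andoni, Krauthgamer and Onak \cite{AKO10}. The reweighting is Clarkson's \cite{Cla95}. We use no result of \cite{Ope26} and do not recover it, since our preprocessing is quadratic. We have not compared the two proofs, and claim no priority for ingredients they may share, such as refining tables of interval costs over several passes by online learning.

\paragraph*{Organization} Section~\ref{sec:guide} reduces Theorems~\ref{thm:main} and~\ref{thm:add} to one estimation theorem, which we prove in Section~\ref{sec:alg}. Section~\ref{sec:lcs} proves Corollary~\ref{cor:lcs}.

\section{Reducing Multi-sequence Alignment to Guided Estimation}\label{sec:guide}
Our algorithm accesses a rough estimate $E$ of the cost and an initial upper bound $D_0$.

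\begin{definition}
A \emph{guide} for a nonnegative score consists of an integer constant $C\ge\kappa$, a seminorm $N$ on $\mathbb R^m$ with $N(1,\dots,1)=0$, and integer-valued functions $E,D_0$ of $m$-tuples of strings. With $\rho(A)=E(A)-N(\len A)$, we require the following for all boxes.
\begin{enumerate}[label=(G\arabic*)]
\item $D(A)/C\le E(A)\le C\,D(A)$, and any two side lengths of $A$ differ by at most $E(A)$.
\item $E(p,q)\le E(p,z)+E(z,q)$ for $p\le z\le q$, and $|E(A)-E(A')|\le C\,d(A,A')$.
\item $E(p,z)\le E(p,z')+N(z'-z)$ for $p\le z\le z'$.
\item $D(A)\le D_0(A)\le D(A)+C\rho(A)$.
\end{enumerate}
\end{definition}
Note that $0\le\rho\le E$ and $D_0\le 2CE$.

\begin{theorem}\label{thm:est}
Let $m\ge2$ and let $\gamma\ge0$ have a guide. Given strings of length at most $n$ with optimal cost $k$, we can compute a number that lies in $[k,(1+(\log n)^{-1/6})k]$ with probability at least $2/3$. The algorithm pads the strings to length $n^{1+o(1)}$ and takes $n^{1+o(1)}(k+1)^{m-2}$ steps, counting an evaluation of $E$ or $D_0$ on a box as one step.
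\end{theorem}

\subsection{Constructing a Guide}
We use the oracle of \cite[Theorem 1]{CGMW21}. For two strings of length $n$, it is built in time $n^{2+o(1)}$ and returns the LCS length of any substring of the first and any substring of the second in time $\log^{2+o(1)}n$.

\begin{lemma}\label{lem:guide}
(i) A distance-like score has a guide that can be evaluated in polylogarithmic time after $n^{2+o(1)}$ preprocessing. (ii) A score with values in $[1,\kappa]$ has a guide that can be evaluated in constant time.
\end{lemma}
\begin{proof}
For (ii), let $E$ be the total length of the strings, $N=0$, $D_0=\kappa E$ and $C=\max(m,\kappa)$. All four conditions are immediate.

For (i), let $\ind(X,Y)=|X|+|Y|-2\mathcal L(X,Y)$ be the insertion-deletion distance. For strings $Y_1,\dots,Y_m$ put
\[E=\sum_{r<r'}\ind(Y_r,Y_{r'}),\qquad N(x)=\sum_{r<r'}|x_r-x_{r'}|.\]

(G1) A non-unanimous column costs at least $1$ and contributes at most $2$ to each pair, so $E\le m^2D$. Conversely, align $Y_1$ optimally with each other string. The symbols of $Y_1$ matched in all these alignments form a common subsequence that omits at most $2E$ symbols of each string. So $D\le 2m\kappa E$. The bound on side lengths is clear.

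(G2) The distance $\ind$ is subadditive under concatenation, and one insertion or deletion changes it by at most $1$.

(G3) Let $x=z'-z$ and fix a pair $r,r'$. Deleting the last symbol of both strings lowers their LCS by at most $1$, so it does not increase $\ind$. Do this $\min(x_r,x_{r'})$ times. Each of the remaining $|x_r-x_{r'}|$ deletions adds at most $1$.

(G4) Suppose, to simplify the indices, that $|Y_1|\ge\dots\ge|Y_m|$. Then
\[\rho=2\sum_{r<r'}\big(|Y_{r'}|-\mathcal L(Y_r,Y_{r'})\big).\]
Keep all of $Y_1$. For $r=1,\dots,m-1$, align $Y_{r+1}$ optimally with $Y_r$, and keep the symbols of $Y_{r+1}$ that are matched to kept symbols. This deletes at most $m\rho$ symbols in total and leaves a chain. The function $F$ is $\kappa$-Lipschitz, because it is the optimal cost for powers of a single symbol. Hence $|D-F(|Y_1|,\dots,|Y_m|)|\le2m\kappa\rho$, and we take $D_0=F+2m\kappa\rho$.

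The oracle provides $E$ and $\rho$, and any sufficiently large $C$ works.
\end{proof}

\subsection{Recovering an Alignment}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:add} from Theorem~\ref{thm:est}]
For Theorem~\ref{thm:add}, negate the score if it is to be maximized, and add $\kappa+1$ for every non-gap entry of a column. This shifts the cost of all alignments equally, and makes all scores positive. The new optimum is $O(n)$, so a multiplicative approximation of it suffices.

In both cases, Lemma~\ref{lem:guide} and Theorem~\ref{thm:est} give an estimator with running time $n^{m-1+o(1)}$. For distance-like scores they also give the refined bound of Theorem~\ref{thm:main}. Taking the median of $O(\log n)$ runs makes every estimate below correct with high probability.

It remains to construct an alignment. Let $L=\lceil\log\log n\rceil$, $M=\lceil n^{1/L}\rceil$ and $\epsilon=(\log M)^{-1/6}$. Consider a box $A=(p,q)$ of total length $n'$. If $n'\le M^2$, solve it exactly. Otherwise compute an estimate $\tilde D$ of $D(A)$, and put $g=\max(1,\lfloor\epsilon\tilde D/M\rfloor)$. Let $Z_0=\{p\}$ and $Z_M=\{q\}$. For $0<i<M$, let $Z_i$ consist of the points $p\le z\le q$ such that the coordinates of $z-p$ are multiples of $g$, differ pairwise by at most $C\tilde D+g$, and sum to $in'/M\pm mg$. Then $|Z_i|=O(M/\epsilon)^m$.

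Estimate the cost of every box with corners in $Z_{i-1}\times Z_i$, using the length parameter $n'$. Choose a sequence of $M$ such boxes from $p$ to $q$ with the least total estimate, and recurse on them.

To bound the loss, take the first point $z$ of an optimal path with $\|z-p\|_1\ge in'/M$, and round $z-p$ down to multiples of $g$. By (G1) the result lies in $Z_i$. By \eqref{eq:D}, these roundings cost $O(M(g-1))=O(\epsilon D(A))$ in total. So the chosen boxes have total cost $(1+O(\epsilon))D(A)$.

Each chosen box has total length $O(n'/M)$, so the depth is $O(L)$. The overall factor is $1+O(L\epsilon)\le1+(\log n)^{-1/7}$. A box takes time $(n')^{m-1}n^{o(1)}$, and the boxes at one depth have total length at most $mn$. The total time is therefore $n^{m-1+o(1)}$.
\end{proof}

\section{$(1+o(1))$-approximation for Multi-sequence Alignment with a Guide}\label{sec:alg}
In this section we prove Theorem~\ref{thm:est}. Let $L=\lceil\log\log n\rceil$ and $K=L^2$. Let $b$ be the least power of two with $b\ge(\log n)^{1/20}$, and $H$ the least multiple of $K$ with $b^H\ge n$. Put
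\[\ell_h=b^h,\qquad T=2H/L,\qquad \eta=H^{-2},\qquad R=H^2\lceil\log^2n\rceil.\]
Then $H=\Theta(\log n/L)$, $\log H=\Theta(L)$, $\ell_H=n^{1+o(1)}$ and $b\eta=o(1)$.

Pad $s_1$ on the right and the other strings on the left, with arbitrary symbols, to length $\ell_H$. Let $A^*$ be the box of the original strings, so $D(A^*)=k$. If $E(A^*)=0$ we output $0$. From now on assume $k>0$.

\subsection{Box Decomposition}
The \emph{$h$-cell} of a point $z$ is the vector $\lfloor z/\ell_h\rfloor$. The point lies on an \emph{$h$-wall} if one of its coordinates is divisible by $\ell_h$. An \emph{$h$-box} is a box whose corners lie on $h$-walls, in $h$-cells that differ by at most $2$ in each coordinate. Its side lengths, $D$ and $E$ are all $O(\ell_h)$. By the choice of padding, $A^*$ is an $H$-box.

Let $g(A)$ be the largest power of two not exceeding $\max(1,\eta E(A))$. A box is \emph{round} if all coordinates of its corners are multiples of $g(A)$. Given an $h$-box $A=(p,q)$ with $h\ge1$, put $\hat g=1$ if $g(A)=1$, and $\hat g=2g(A)$ otherwise. Let $z^\circ$ denote a point $z$ rounded down to multiples of $\hat g$, and let $A^\circ=(p^\circ,q^\circ)$.

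\begin{observation}\label{obs:round}
This rounding moves each point by $O(\eta E(A))$. It preserves order, and it preserves cells and membership in walls on levels $h-1$ and $h$. The box $A^\circ$ is a round $h$-box, $E(A^\circ)=(1\pm O(\eta))E(A)$, and $g(A^\circ)$ divides $\hat g$.
\end{observation}
\begin{proof}
If $\hat g=1$, nothing moves. Otherwise $\hat g\le2\eta E(A)=O(\eta b\,\ell_{h-1})$, so the power of two $\hat g$ divides $\ell_{h-1}$. The estimate for $E(A^\circ)$ follows from (G2), and it gives $g(A^\circ)\le2g(A)$.
\end{proof}

\begin{definition}
Let $A=(p,q)$ be a round $h$-box with $h\ge1$ and $E(A)>0$. A \emph{split} of $A$ is a sequence of points $p=z_0\le\dots\le z_w=q$, with coordinates divisible by $g(A)$, such that
\begin{enumerate}
\item each \emph{piece} $B_i=(z_{i-1},z_i)$ is an $(h-1)$-box;
\item the points $z_0,\dots,z_{w-1}$ lie in distinct $(h-1)$-cells;
\item $\sum_iE(B_i)\le2C^2E(A)$.
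\end{enumerate}
\end{definition}

Condition 2 gives $w=O(b)$. By (G1) and Condition 3, the coordinates of $z_i-p$ differ pairwise by $O(E(A))$. The point $z_i$ also lies on one of $O(b)$ walls, and $g(A)\ge\eta E(A)/2$. So there are $H^{O(1)}$ possible points, $H^{O(1)}$ possible pieces, and $H^{O(b)}=n^{o(1)}$ splits. We can enumerate them all.

\subsection{Finding a Default Split}
Let $A=(p,q)$ be as in the last definition. Its \emph{clock} $r_0$ is the index of its longest side, with ties broken by index. A \emph{clock split} is a split in which the $r_0$-th coordinates of $z_1,\dots,z_{w-1}$ are exactly the multiples of $\ell_{h-1}$ in $(p_{r_0},q_{r_0}]$. For $p\le z\le q$ define
\[u(z)=\big((z_{r_0}-p_{r_0})-(z_r-p_r)\big)_{r=1}^m,\qquad \tau(z)=\frac{E(p,z)}{E(A)}.\]
The \emph{defect} of $z$ is $\|u(z)-\tau(z)u(q)\|_1$. The \emph{default split} is a clock split whose largest defect is smallest, provided a clock split exists.

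\begin{lemma}\label{lem:unique}
If $z$ and $z'$ have the same clock coordinate and defect at most $\Delta$, then
\[\rho(A)\,\|z-z'\|_1=O(\Delta E(A)).\]
\end{lemma}
\begin{proof}
Assume $t=\tau(z)-\tau(z')\ge0$. Since the clock coordinates agree, $z'-z=u(z)-u(z')$. So $z'-z$ is within $2\Delta$ of $t\,u(q)$ in $\ell_1$ norm. The clock is the longest side, so $u(q)\ge0$. Hence the coordinatewise minimum $z''$ of $z$ and $z'$ is within $2\Delta$ of $z$. By (G2), (G3) and $N(u(q))=N(\len A)$,
\[E(p,z)\le E(p,z'')+O(\Delta)\le E(p,z')+t\,N(\len A)+O(\Delta).\]
As $E(p,z)-E(p,z')=tE(A)$, we get $t\rho(A)=O(\Delta)$. Finally, (G1) gives $\|z-z'\|_1\le tmE(A)+2\Delta$, and $\rho(A)\le E(A)$.
\end{proof}

\subsection{Algorithm for Estimating the Cost of a Box}
For each level $0\le h\le H$, pass $0\le j\le T$ and \emph{copy} $\iota\in\{1,\dots,R\}$, we define a random table $x^\iota_{h,j}$ on $h$-boxes. Let $\bar x_{h,j}$ be the average of the $R$ copies. The output is
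\[\bar x_{H,T}(A^*)/(1-1/H).\]
The analysis treats the tables as defined everywhere, but the algorithm computes only the entries it needs.

Set $x^\iota_{0,j}=D$. This takes constant time per entry, since a $0$-box has sides at most $2$. Now fix $h\ge1$ and $\iota$. The \emph{input tables} are $f_j=\bar x_{h-1,j}$ if $K$ divides $h-1$, and $f_j=x^\iota_{h-1,j}$ otherwise. For this $h$ and $\iota$, give each $(h-1)$-cell a fresh independent \emph{coin}, uniform in $[0,1]$.

\paragraph{Estimating one split.} Fix a round $h$-box $A$ with $E(A)>0$. A piece $B$ is \emph{heavy} if $E(B)>\eta E(A)$. Put $\phi_j(B)=f_j(B)$ if $B$ is heavy, and $\phi_j(B)=3C\,E(B)$ otherwise. For heavy $B$, let $\nu(B)$ be the least integer power of two that is at least $\min(1,K^4E(B)/E(A))$. We call a heavy piece $B$ \emph{sampled} if the coin of the cell of its lower corner is at most $\nu(B)$.

For a split $Z$, a pass $j\ge1$ and a threshold $\xi\in\Xi=\{0,\eta,2\eta,\dots,3C\}$, define the truncated decrease, its sum, and the sampled sum:
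\begin{gather*}
a_j(B,\xi)=\min\big(\phi_{j-1}(B)-\phi_j(B),\ \xi E(B)\big),\\
\mu_j(Z,\xi)=\sum_{B\in Z}a_j(B,\xi),\qquad
\hat\mu_j(Z,\xi)=\sum_{B\in Z\text{ sampled}}\frac{a_j(B,\xi)}{\nu(B)}.
\end{gather*}
Then put
\begin{align*}
\est_j(Z)&=\sum_{B\in Z}\phi_{j-1}(B)-\max_{\xi\in\Xi}\big(\hat\mu_j(Z,\xi)-\xi E(A)/K\big),\\
G_j(Z)&=\sum_{B\in Z}\phi_{j-1}(B)-\max_{\xi\in\Xi}\big(\mu_j(Z,\xi)-2\xi E(A)/K\big).
\end{align*}
The estimate $\est_j$ reads $f_j$ only on sampled pieces. The benchmark $G_j$ reads it on all heavy pieces, and is not computed until pass $j+1$ is needed.

\paragraph{Choosing the splits.} Algorithm~\ref{alg} defines values $y_0(A),\dots,y_T(A)$, using fresh randomness for its draws. If $E(A)=0$ or $A$ has no split, we set $y_j(A)=D_0(A)$ for all $j$.

\begin{algorithm}[ht]
\caption{EstimateBox$(h,\iota,A)$}\label{alg}
\begin{algorithmic}[1]
\STATE $y_0(A)\gets D_0(A)$; give every split of $A$ weight $1$
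\FOR{$j=1,\dots,T$}
\STATE Draw $T$ splits independently, with probability proportional to weight
\STATE Let $\mathcal C_j$ consist of these splits and the default split, if it exists
\STATE $y_j(A)\gets\max\big(0,\ \min(y_{j-1}(A),\ \min_{Z\in\mathcal C_j}\est_j(Z))\big)$
\STATE Call $Z$ \emph{missed} in pass $j$ if $G_j(Z)<G_j(Z')$ for every split $Z'$ drawn in this pass
\STATE Double the weight of every missed split
\ENDFOR
\end{algorithmic}
\end{algorithm}

Finally, for every $h$-box $A$ define
\begin{equation}\label{eq:x}
x^\iota_{h,j}(A)=\min_{A'\text{ a round $h$-box}}\big(y_j(A')+6C^2d(A,A')\big).
\end{equation}
A \emph{neighbor} of $A$ is a round $h$-box $A'$ with $d(A,A')\le E(A)/(2C)$. By (G2), a neighbor satisfies $E(A)/2\le E(A')\le3E(A)/2$. So $A$ has $H^{O(1)}$ neighbors, and we can enumerate them.

\begin{lemma}\label{lem:basic}
For every outcome of the randomness, the tables $x^\iota_{h,j}$ and $\bar x_{h,j}$ are nonincreasing in $j$, are $6C^2$-Lipschitz with respect to $d$, and lie between $0$ and $3CE$. The minimum in \eqref{eq:x} is attained at a neighbor of $A$.
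\end{lemma}
\begin{proof}
For $h=0$ use \eqref{eq:D} and (G1). For $h\ge1$, monotonicity, nonnegativity and the Lipschitz bound hold by construction. Taking $A'=A^\circ$ gives $x^\iota_{h,j}(A)\le2CE(A^\circ)+O(\eta E(A))\le3CE(A)$. Since $y_j\ge0$, a minimizer has $6C^2d(A,A')\le3CE(A)$. Averaging preserves these bounds.
\end{proof}

Call the run of Algorithm~\ref{alg} on $A$ \emph{accurate} if $|\hat\mu_j(Z,\xi)-\mu_j(Z,\xi)|\le\xi E(A)/K$ for all $j$, all $Z\in\mathcal C_j$ and all $\xi\in\Xi$.

\begin{lemma}\label{lem:run}
Condition on the input tables.
\begin{enumerate}
\item The run on $A$ is accurate with probability $1-2^{-\Omega(K^2)}$. In that case, for all $j$ and $Z\in\mathcal C_j$,
\[\sum_{B\in Z}\phi_j(B)\le\est_j(Z)\le G_j(Z).\]
\item Any fixed split is missed in $O(bL)$ passes in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
The lists $\mathcal C_j$ depend on the input tables and the draws, but not on the coins of level $h$. So we may condition on them too. The pieces of a split use distinct coins, and $\hat\mu_j$ has mean $\mu_j\le2C^2\xi E(A)$. Terms with $\nu(B)=1$ are deterministic, and the others lie in $[0,\xi E(A)/K^4]$. By the Chernoff bound, a deviation of more than $\xi E(A)/K$ has probability at most $2\exp(-K^2/(6C^2))$. A union bound over the $2^{O(L)}$ triples $(j,Z,\xi)$ proves the first claim. The two inequalities follow from the definitions and from $\mu_j\le\sum_B(\phi_{j-1}(B)-\phi_j(B))$.

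For Part 2, the functions $G_j$ are fixed by the conditioning. By symmetry, one further draw in pass $j$ would be strictly better than all $T$ actual draws with probability at most $1/(T+1)$. So the expected total weight grows by a factor of at most $1+1/(T+1)$ per pass. With $Q=H^{O(b)}$ splits, it ends below $3Q$. A split missed $t$ times has weight $2^t$. Jensen's inequality gives $\Ex t\le\log(3Q)=O(bL)$.
\end{proof}

\subsection{Correctness: the Estimate Is Not Too Small}
\begin{lemma}\label{lem:sound}
With probability $1-o(1)$, we have $\bar x_{H,T}(A^*)\ge(1-1/H)k$.
\end{lemma}
\begin{proof}
Let $h<H$ be a multiple of $K$, and condition on all randomness of levels at most $h$. Suppose that $\bar x_{h,j}\ge\beta D$ everywhere and for all $j$, where $\beta\le1$. Fix an $(h+K)$-box $A$. Take its neighbors, then the pieces of their splits, then the neighbors of those pieces, and so on down to level $h+1$. This gives a fixed set of $H^{O(K)}=2^{O(KL)}$ round boxes.

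Suppose that in copy $\iota$ the runs on all these boxes are accurate. We show by induction on the level that $y_j\ge\beta D$ on them. Indeed, $D_0\ge D$, and Lemma~\ref{lem:run} with \eqref{eq:D} gives
\[\est_j(Z)\ge\sum_{B\in Z}\phi_j(B)\ge\beta\sum_{B\in Z}D(B)\ge\beta D(A')\]
for every listed split $Z$ of such a box $A'$. Formula \eqref{eq:x} preserves the bound, since $D$ is $6C^2$-Lipschitz. Thus $x^\iota_{h+K,j}(A)\ge\beta D(A)$ for all $j$.

A copy fails this assumption with probability $2^{O(KL)-\Omega(K^2)}\le\eta/6$, and the copies are conditionally independent. By the Chernoff bound, more than $\eta R$ of them fail with probability at most $2^{-\eta R}\le2^{-\log^2n}$. All entries are nonnegative, so otherwise $\bar x_{h+K,j}(A)\ge(1-\eta)\beta D(A)$. Take a union bound over the $n^{O(1)}$ choices of $h$ and $A$, and note that $(1-\eta)^{H/K}\ge1-1/H$.
\end{proof}

\subsection{Correctness: the Estimate Is Not Too Large}
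Fix an optimal path for $A^*$. We cut it into a tree whose \emph{nodes} on level $h$ are $h$-boxes of positive cost with corners on the path. The root is $A^*$.

Let $A=(p,q)$ be a node on level $h\ge1$, and let $r_0$ be the clock of $A^\circ$. Cut the path from $p$ to $q$ at the first point where coordinate $r_0$ reaches each multiple of $\ell_{h-1}$ in $(p_{r_0},q_{r_0}]$. If all resulting pieces are $(h-1)$-boxes, keep them and call $A$ \emph{tame}. Otherwise, cut at every point where the path enters a new $(h-1)$-cell. This refines the first cutting and always produces $(h-1)$-boxes.

Write $B_i$ for the pieces, $c=D(A)$, $c_i=D(B_i)$ and $\pi_i=c_i/c$. Optimality of the path gives $\sum_i\pi_i=1$. The children of $A$ are the pieces with $c_i>0$. The other pieces have $E=0$, equal side lengths and zero table entries, so they contribute nothing below.

By Observation~\ref{obs:round}, rounding the cut points gives a split $Z^\circ$ of $A^\circ$. Condition 3 holds because the rounded pieces have total $E$ at most $Cc+O(b\eta c)\le2C^2E(A^\circ)$. If $A$ is tame, then $Z^\circ$ is a clock split.

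The \emph{random descent} $A_H,\dots,A_0$ starts at the root and moves to child $i$ with probability $\pi_i$. Let $V(A)$ be the vector $\len A$ with its first coordinate subtracted from every coordinate, and put
\[\delta(A)=\frac1c\sum_i\Big(\|V(B_i)-\pi_iV(A)\|_1+|E(B_i)-\pi_iE(A)|\Big).\]

\begin{lemma}\label{lem:mart}
$\sum_{h=1}^H\Ex\sqrt{\delta(A_h)}=O(H^{3/4})$.
\end{lemma}
\begin{proof}
Since $V$ is additive over the pieces, each coordinate of $V/D$ is a martingale along the descent. Since $E$ is subadditive, $E/D$ is a nonnegative submartingale. By (G1), all of these are bounded by $C$ in absolute value. For either kind of process, consecutive values $X,X'$ satisfy $\Ex(X'-X)^2\le\Ex X'^2-\Ex X^2$. So the expected squared increments sum to $O(1)$.

The quantity $\delta(A_h)$ is the sum of the conditional expected absolute increments of these $m+1$ processes. Hence $\sum_h\Ex\,\delta(A_h)^2=O(1)$, and H\"older's inequality finishes the proof.
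\end{proof}

The next lemma bounds the error of a node by the average error of its children. A small share of the children is taken from the previous pass, and there is a loss term whose sum over all passes is small.

\begin{lemma}\label{lem:step}
Fix a node $A$ on level $h\ge1$ and a copy $\iota$ with input tables $f_j$. Put
\[\omega=\sqrt{b(\delta(A)+\eta)},\qquad \alpha=\frac{4C^2}{K},\qquad \err_j=\frac{(x^\iota_{h,j}(A)-c)_+}{c},\qquad \err_{i,j}=\frac{(f_j(B_i)-c_i)_+}{c_i}.\]
There are random variables $\sigma_{i,j}\in[0,1]$ and $\loss_j\ge0$ such that, for all outcomes and all $1\le j\le T$, we have $\sum_i\pi_i\sigma_{i,j}\le\alpha$ and
\[\err_j\le\sum_i\pi_i\big((1-\sigma_{i,j})\,\err_{i,j}+\sigma_{i,j}\,\err_{i,j-1}\big)+\loss_j.\]
Moreover, $\Ex\sum_j\loss_j=O(bL\omega+Tb\eta)$.
\end{lemma}
\begin{proof}
All errors are $O(1)$ by Lemma~\ref{lem:basic}. If the run on $A^\circ$ is inaccurate, take $\sigma_{i,j}=0$ and $\loss_j=O(1)$. By Lemma~\ref{lem:run}, this adds $O(T\eta)$ to the expectation. Now assume that the run is accurate, and fix $j$.

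Put $\psi_\xi(B)=\max(f_j(B),\,f_{j-1}(B)-\xi E(B))$. For $0\le\xi\le3C$, this is $O(1)$-Lipschitz in $B$ by Lemma~\ref{lem:basic} and (G2). On each piece, $\phi$ differs from $f$ by $O(\eta c)$. Hence every split $Z$ of $A^\circ$ satisfies
\begin{equation}\label{eq:G}
G_j(Z)=\min_{\xi\in\Xi}\Big(\frac{2\xi E(A^\circ)}K+\sum_{B\in Z}\psi_\xi(B)\Big)\pm O(b\eta c).
\end{equation}

\paragraph{Step 1.} We claim that
\begin{equation}\label{eq:y}
y_j(A^\circ)\le\max(c,G_j(Z^\circ))+O(\omega c)\cdot\mathbf 1[Z^\circ\text{ is missed in pass }j].
\end{equation}
If $Z^\circ$ is not missed, some $Z\in\mathcal C_j$ has $\est_j(Z)\le G_j(Z)\le G_j(Z^\circ)$, and we are done. Otherwise there are three cases. Note that $b\eta\le\omega$.

\noindent\textbf{Case 1: $A$ is not tame.} Some piece $B$ of the first cutting has a side $r$ longer than $2\ell_{h-1}$, while its side $r_0$ is at most $\ell_{h-1}$. In $A$, side $r$ exceeds side $r_0$ by at most $O(\eta c)$, because $r_0$ is the clock of $A^\circ$. The box $B$ is a union of consecutive pieces $B_i$, so the definition of $\delta$ gives $\ell_{h-1}=O((\delta(A)+\eta)c)$. As $c=O(b\,\ell_{h-1})$, we have $\omega=\Omega(1)$. The claim follows from $y_j(A^\circ)=O(c)$.

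\noindent\textbf{Case 2: $\rho(A^\circ)\le\omega c$.} By (G4), $y_j(A^\circ)\le D_0(A^\circ)\le c+O(\omega c)$.

\noindent\textbf{Case 3: $A$ is tame and $\rho(A^\circ)>\omega c$.} Let $z$ be the $i$-th cut point, and let $\pi=\pi_1+\dots+\pi_i$. Additivity gives $\|V(p,z)-\pi V(A)\|_1\le\delta(A)c$. Subadditivity gives
\[E(A)-\sum_{i'>i}E(B_{i'})\le E(p,z)\le\sum_{i'\le i}E(B_{i'}),\]
so $|E(p,z)-\pi E(A)|\le\delta(A)c$. Rounding changes each of these quantities by $O(\eta c)$. The vector $u$ is a fixed linear function of $V$, and $\|u(q^\circ)\|_1\le mE(A^\circ)$. Therefore every point of $Z^\circ$ has defect $O((\delta(A)+\eta)c)$ in $A^\circ$.

It follows that the default split $Z'$ exists and obeys the same bound. By Lemma~\ref{lem:unique}, corresponding points of $Z'$ and $Z^\circ$ are within $O((\delta(A)+\eta)c/\omega)=O(\omega c/b)$ of each other. There are $O(b)$ points, so \eqref{eq:G} gives $G_j(Z')\le G_j(Z^\circ)+O(\omega c)$. Since $Z'\in\mathcal C_j$, this proves \eqref{eq:y}.

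\paragraph{Step 2.} Apply \eqref{eq:G} to $Z^\circ$ and undo the rounding of its pieces. For every real $\xi\ge0$ we get
\[G_j(Z^\circ)\le\frac{2\xi E(A^\circ)}K+\sum_i\psi_\xi(B_i)+O(b\eta c).\]
Indeed, rounding $\xi\le 3C$ up to a multiple of $\eta$ costs $O(\eta c)$, and $\psi_\xi=f_j$ for all $\xi\ge3C$.

Put $\xi=Ct$ and $\Delta_i=\err_{i,j-1}-\err_{i,j}\ge0$. Using $E(A^\circ)\le2Cc$ and $E(B_i)\ge c_i/C$, we obtain
\[\frac{G_j(Z^\circ)}c\le1+\sum_i\pi_i\,\err_{i,j}+\alpha t+\sum_i\pi_i(\Delta_i-t)_++O(b\eta).\]
Choose the least $t\ge0$ with $\sum_{i:\Delta_i>t}\pi_i\le\alpha$. Set $\sigma_{i,j}=1$ if $\Delta_i>t$, and $\sigma_{i,j}=0$ if $\Delta_i<t$. On ties, set $\sigma_{i,j}=0$ if $t=0$. If $t>0$, choose the values on ties so that $\sum_i\pi_i\sigma_{i,j}=\alpha$; this is possible by the minimality of $t$. In both cases,
\[\alpha t+\sum_i\pi_i(\Delta_i-t)_+=\sum_i\pi_i\sigma_{i,j}\Delta_i.\]

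Finally, $x^\iota_{h,j}(A)\le y_j(A^\circ)+O(\eta c)$. Together with \eqref{eq:y}, this proves the required inequality with $\loss_j=O(b\eta)+O(\omega)\cdot\mathbf 1[Z^\circ\text{ is missed in pass }j]$. Lemma~\ref{lem:run}(2) bounds the expected sum.
\end{proof}

\begin{lemma}\label{lem:complete}
$\Ex\,(\bar x_{H,T}(A^*)-k)_+=o((\log n)^{-1/6})\,k$.
\end{lemma}
\begin{proof}
Fix an outcome of the algorithm's randomness. For $h$ divisible by $K$, let $e_h(j)$ be the average of $(\bar x_{h,j}(A_h)-D(A_h))_+/D(A_h)$ over the random descent. It is nonincreasing in $j$, and $e_0(j)=0$. For $h\ge 1$, let $\Lambda_h(j)$ be the average of $\loss_j$ over the node $A_h$ and a uniform copy $\iota$. We claim that, for $L<j\le T$,
\begin{equation}\label{eq:block}
e_{h+K}(j)\le e_h(j-L)+\sum_{h'=h+1}^{h+K}\ \sum_{j'=j-L+1}^{j}\Lambda_{h'}(j')+O(\eta).
\end{equation}

By convexity, the error of $\bar x_{h+K,j}$ is at most the average error of its copies, so choose $\iota$ uniformly. Run the descent from level $h+K$ together with a counter that starts at $j$. When the counter is $j'$ and we move to child $i$, decrease it by one with probability $\sigma_{i,j'}$. Stop on level $h$ or at the $L$-th decrease, whichever comes first. By Lemma~\ref{lem:step}, the initial error is at most the expected sum of the losses encountered plus the expected final error. The losses are bounded by the double sum in \eqref{eq:block}.

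Given the past, each step decreases the counter with probability at most $\alpha$. So $L$ decreases occur with probability at most
\[\binom KL\alpha^L\le(12C^2/L)^L=O(\eta),\]
and in that event the final error is $O(1)$. Otherwise we reach level $h$ with counter at least $j-L$, and there the input table is $\bar x_h$. Monotonicity in the pass now gives \eqref{eq:block}.

Apply \eqref{eq:block} $H/K$ times, starting from $e_H(j)$ with $T/2<j\le T$. This is allowed because $L\cdot H/K=T/2$. Then average over these values of $j$. Each $\Lambda_{h'}(j')$ occurs for at most $L$ of them, and $e_H(T)\le e_H(j)$. Hence
\[e_H(T)\le\frac{2L}T\sum_{h=1}^H\sum_{j=1}^T\Lambda_h(j)+O(H\eta).\]
Now take the expectation over the algorithm's randomness. By Lemmas~\ref{lem:step} and~\ref{lem:mart},
\[\Ex\,e_H(T)=O\Big(\frac LT\big(b^{3/2}LH^{3/4}+HTb\eta\big)+H\eta\Big)=O\big(L^3b^{3/2}H^{-1/4}\big)=O\big(L^{13/4}(\log n)^{-7/40}\big).\]
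Since $7/40>1/6$, the lemma follows.
\end{proof}

\subsection{Running Time Analysis}
A \emph{record} $(h,\iota,j,A)$, for a round $h$-box $A$, holds $y_j(A)$ and the state of Algorithm~\ref{alg} after Line 5 of pass $j$. We compute records on demand and store them. Coins are also drawn on demand.

A record of pass $0$ needs only $D_0$. A record of pass $j\ge1$ needs three things: the record of pass $j-1$ for the same box, $f_{j-1}$ on all heavy pieces, and $f_j$ on the sampled pieces. A value of $f$ on a piece needs the records of its neighbors, in one copy or in all $R$ copies.

Apart from these requests, a record takes $H^{O(b)}R\cdot n^{o(1)}=n^{o(1)}$ steps. All numbers have $O(\log n)$ bits: table entries are multiples of $\eta/(KR^{H/K})$, weights are at most $2^T$, and $O(L)$ bits of each coin suffice.

\begin{lemma}\label{lem:time}
The expected number of records computed is $n^{1+o(1)}k^{m-2}$.
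\end{lemma}
\begin{proof}
We first bound the probability that a record of a fixed round $h$-box $A_h$ is requested. Such a request comes from a chain of round boxes $A_H,\dots,A_h$, unrelated to the random descent above. Here $A_H$ is a neighbor of $A^*$, and $A_{t-1}$ is a neighbor of a heavy piece $B_{t-1}$ of $A_t$. Let $j_t$ be the pass of the last record on level $t$ in the chain, and let $E_t$ be $E(A_t)$ rounded down to a power of two. Then
\[E_H=\Theta(k),\qquad \eta/4\le E_{t-1}/E_t=O(1),\qquad j_{t-1}\le j_t.\]
If $j_{t-1}=j_t$, then $B_{t-1}$ was sampled, so its coin is at most $8K^4E_{t-1}/E_t$.

The \emph{type} of a chain lists its passes, its copies, its values $E_t$, and the $(t-1)$-cells of the lower corners of the pieces $B_{t-1}$. There are $2^{O(H)}$ choices for the passes, $R^{H/K}=2^{O(H)}$ for the copies, and $O(L)^{H+1}$ for the values $E_t$. Boxes on level $t$ have size $O(\ell_t)$, so the lower corner of $B_{t-1}$ is within $O(\ell_{t-1})$ of that of $A_h$. This leaves $O(1)$ choices for each cell. Altogether there are $2^{O(H\log L)}$ types.

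A type specifies at most one coin per level, and these coins are independent. At most $T$ steps have $j_{t-1}<j_t$, and for them we use $1\le(4/\eta)E_{t-1}/E_t$. The ratios telescope, so a given type occurs with probability at most $(8K^4)^H(4/\eta)^TE_h/E_H$. Since $(4/\eta)^T=2^{O(H)}$, the box $A_h$ is requested with probability at most
\[2^{O(H\log L)}E_h/k.\]

Next we count the boxes that can end a chain, for a given value of $E_h$. Every $E_t$ is at most $2^{O(H)}k$. Each step of the chain changes the pairwise differences between the coordinates of the lower corner by $O(E_t)$. So for $A_h$ these differences are within $2^{O(H)}k$ of those for $A^*$. The lower corner lies on one of $O(\ell_H)$ walls, and its coordinates are multiples of a power of two that is at least $\eta E_h/2$. This leaves $\ell_H\,2^{O(H)}(k/E_h)^{m-1}$ choices. By (G1), there are then $H^{O(1)}$ choices for the upper corner.

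Multiplying the two bounds gives $2^{O(H\log L)}\ell_H(k/E_h)^{m-2}$. We have $E_h\ge1$, $m\ge2$ and $H\log L=o(\log n)$. Summing over the polylogarithmically many values of $h$, $\iota$, $j$ and $E_h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
By Lemma~\ref{lem:sound}, the output is at least $k$ with probability $1-o(1)$. By Lemma~\ref{lem:complete} and Markov's inequality, it is at most $(1+(\log n)^{-1/6})k$ with probability $1-o(1)$. Lemma~\ref{lem:time} bounds the expected time. Since $E(A^*)$ determines $k$ up to a constant factor, we can abort a run that exceeds ten times this bound.
\end{proof}

\section{Faster Approximation for Multi-sequence LCS}\label{sec:lcs}
We divide the strings into groups that share $s_1$, as in \cite{DS21}, and coordinate the groups by the Frank--Wolfe method \cite{FW56}.

\begin{proof}[Proof of Corollary~\ref{cor:lcs}]
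Divide $s_2,\dots,s_m$ into $c$ nonempty groups of size at most $\lceil(m-1)/c\rceil$, and add $s_1$ to each. Let $P_t\subseteq[0,1]^n$ be the convex hull of the indicator vectors of the sets of positions in $s_1$ that spell a common subsequence of group $t$.

Given weights in $[0,2/\epsilon]$ on the positions, we can find a vertex of $P_t$ whose weight is within $O(\epsilon n)$ of the maximum. To do so, round the weights to multiples of $\epsilon$ and write them into the symbols of $s_1$. Score a column by its weight, in units of $\epsilon$, if its $m'$ entries all carry the same letter, where $m'$ is the size of the group with $s_1$ included. Score it by zero otherwise. Theorem~\ref{thm:add} then applies and takes time $n^{\lceil(m-1)/c\rceil+o(1)}$.

On $P_1\times\dots\times P_c$, consider the concave function
\[\Phi(x)=\sum_{i=1}^n\prod_{t=1}^c(x^t_i+\epsilon)^{1/c}.\]
Its maximum $\Phi^*$ is at least $\lambda n$, since the indicator of an LCS lies in every $P_t$. Its partial derivatives lie in $[0,2/\epsilon]$, and each summand has second derivatives $O(\epsilon^{-2})$.

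Start from $x=0$. In each step, find a vertex $v$ that maximizes $\langle\nabla\Phi(x),v\rangle$ up to $O(\epsilon n)$, and replace $x$ by $(1-\epsilon^3)x+\epsilon^3v$. By concavity and Taylor's formula, $\Phi$ increases by at least $\epsilon^3(\Phi^*-\Phi(x)-O(\epsilon n))$. So after $O(\epsilon^{-3}\log(1/\epsilon))$ steps we have $\Phi(x)\ge(\lambda-O(\epsilon))n$.

Each $x^t$ is now a known convex combination of constantly many sets. Draw one set from each combination, independently. Their intersection spells a common subsequence of all $m$ strings. By Jensen's inequality, its expected size is
\[\sum_i\prod_tx_i^t\ge n\big(\Phi(x)/n\big)^c-O(\epsilon n)\ge(\lambda^c-O(\epsilon))n.\]
Try all choices of sets, and rescale $\epsilon$.
\end{proof}

\begin{thebibliography}{CDGKS18}
\bibitem[ABW15]{ABW15} A. Abboud, A. Backurs, and V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.
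\bibitem[AHVW16]{AHVW16} A. Abboud, T. D. Hansen, V. Vassilevska Williams, and R. Williams. Simulating branching programs with edit distance and friends. STOC 2016.
\bibitem[AKO10]{AKO10} A. Andoni, R. Krauthgamer, and K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. FOCS 2010.
\bibitem[AN20]{AN20} A. Andoni and N. S. Nosatzki. Edit distance in near-linear time: it's a constant factor. FOCS 2020.
\bibitem[BLP97]{BLP97} V. Bafna, E. L. Lawler, and P. A. Pevzner. Approximation algorithms for multiple sequence alignment. \emph{Theoret. Comput. Sci.} 182, 1997.
\bibitem[CDGKS18]{CDGKS18} D. Chakraborty, D. Das, E. Goldenberg, M. Kouck\'y, and M. Saks. Approximating edit distance within constant factor in truly sub-quadratic time. FOCS 2018.
\bibitem[CGMW21]{CGMW21} P. Charalampopoulos, P. Gawrychowski, S. Mozes, and O. Weimann. An almost optimal edit distance oracle. ICALP 2021. arXiv:2103.03294.
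\bibitem[Cla95]{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.
\bibitem[DS21]{DS21} D. Das and B. Saha. Approximating LCS and alignment distance over multiple sequences. arXiv:2110.12402, 2021.
\bibitem[FW56]{FW56} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3, 1956.
\bibitem[GKLS22]{GKLS22} A. Ganesh, T. Kociumaka, A. Lincoln, and B. Saha. How compression and approximation affect efficiency in string distance measures. SODA 2022. arXiv:2112.05836.
\bibitem[Gus93]{Gus93} D. Gusfield. Efficient methods for multiple sequence alignment with guaranteed error bounds. \emph{Bull. Math. Biol.} 55, 1993.
\bibitem[HBGT20]{HBGT20} G. Hoppenworth, J. W. Bentley, D. Gibney, and S. V. Thankachan. The fine-grained complexity of median and center string problems under edit distance. ESA 2020.
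\bibitem[MR26]{MR26} X. Mao and A. Rubinstein. Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702, 2026.
\bibitem[Ope26]{Ope26} OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, September 2026.
\bibitem[San75]{San75} D. Sankoff. Minimal mutation trees of sequences. \emph{SIAM J. Appl. Math.} 28, 1975.
\end{thebibliography}
\end{document}
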